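\documentclass[twocolumn,prd,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ins}{\textsc{i}}
\newcommand{\mr}{\textsc{mr}}
\newcommand{\rdet}{\rho_\mathrm{det}}
\newcommand{\Nev}{N_\mathrm{ev}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A population-independent test of general relativity for catalogs of golden binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Observations of binary black holes test general relativity (GR) by comparing the remnant mass and spin inferred from the inspiral with those inferred from the merger--ringdown. Each comparison has a small prior-dependent bias that does not average away. For events of signal-to-noise ratio (SNR) $\rho$, multiplying posteriors generically gives a false violation of GR once the number of events is well above $\rho^2$. Hierarchical analyses rely on their population model to avoid this. We present a version of the test that needs no prior, no population model and no knowledge of how weak signals are selected. It cancels the bias by adding imaginary noise to the data. For Gaussian noise and exact waveforms, we prove that its confidence regions have their stated coverage at finite SNR, for any number $N$ of data segments and any set of sources. For loud, nondegenerate signals the regions approach the Cram\'er--Rao size whenever $\ln N\ll\rho^2$. For sources uniform in volume they shrink as $N^{-1/2}(\ln N)^{1/4}$, with no floor. The conditions for admitting an event are conservative and call for SNRs beyond those observed so far.
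\end{abstract}

\maketitle

\section{Introduction}

Gravitational-wave (GW) detectors now record black-hole mergers routinely, and strong-field tests of general relativity (GR) increasingly draw on entire catalogs~\cite{GWTC4,GWTC5}. One standard test uses ``golden'' binaries, whose inspiral, merger and ringdown (IMR) are all observed~\cite{Hughes}. Ghosh \emph{et al.}~\cite{Ghosh16,Ghosh18} inferred the remnant mass and spin separately from the low- and high-frequency parts of the signal, and combined the posteriors on their fractional differences. Their simulations indicated constraints of a few percent from about $100$ events. With GWTC-4.0, the two differences are measured to be $0.00^{+0.07}_{-0.06}$ and $-0.05^{+0.11}_{-0.11}$~\cite{GWTC4}.

Later work has allowed the deviations to vary between events~\cite{Isi,Zhong,Chandra,Passenger}, fitted the astrophysical population along with them~\cite{Payne,Zhong}, and accounted for selection effects~\cite{Magee} and catalog variance~\cite{Pacilio}. To our knowledge, none of these methods comes with a bound on its false-alarm probability that holds for every population. The obstacle is that each event brings its own unknown parameters, which is the incidental-parameter problem of Neyman and Scott~\cite{Neyman}. For $\Nev$ events of signal-to-noise ratio (SNR) $\rho$, a fixed prior or an imperfect population model is generically safe only if $\Nev\ll\rho^2$~\cite{Arellano,Huang}.

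Several remedies exist in statistics. A fully nonparametric population model restores consistency under identifiability conditions~\cite{Kiefer}, but does not by itself give finite-sample error bounds. Closest to our setting, Huang~\cite{Huang} corrects the leading bias of nonlinear least-squares fits, which in our notation extends the safe range to $\Nev\ll\rho^6$. Corrections of any fixed order are known~\cite{BJW}, as is an infinite-order correction for average effects in panel data~\cite{Beyhum}. Here we construct an IMR consistency test whose error probability is bounded at finite SNR, for every population and in the presence of selection. It attains the Fisher-matrix sensitivity for catalogs that are exponentially large in $\rho^2$.

The test combines two borrowed ideas. The first, due to Stefanski and Novick~\cite{Stefanski,Novick}, is that adding imaginary Gaussian noise removes the noise bias of an entire function of the data. The second is that adding and subtracting real Gaussian noise splits one observation into two independent ones~\cite{Rasines,Leiner}. The map from GW data to remnant parameters is analytic at best locally, so the first idea does not apply directly. We use one copy of the data to locate a region of analyticity and to make every data-dependent decision, and the other copy to measure the deviation. What is new is this local construction, the guarantees that we prove for it, and its use in testing GR.

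\section{Formulation of the test}

We divide the observing time into $N$ segments, each containing at most one signal. The whitened data in segment $j$ form a real vector
\begin{equation}
d_j=g(\vartheta_j)+n_j\in\mathbb{R}^D,
\end{equation}
where the $n_j$ are independent standard normal vectors. The $p$ parameters $\vartheta=(\boldsymbol\lambda^\ins,\boldsymbol\lambda^\mr)$ consist of two sets of binary parameters. The signal $g(\vartheta)$ is the GR waveform with parameters $\boldsymbol\lambda^\ins$ below a cutoff frequency and $\boldsymbol\lambda^\mr$ above it, and its SNR is $\rho=|g|$.\footnote{Parameters related by an exact symmetry, such as periodic angles, are identified. We include limiting signals, in particular $g=0$, so that the set of signals is closed and a best fit exists. Limiting signals lie outside all the coordinate balls used below.} The deviation is $Q(\vartheta):=(\epsilon,\xi)$, which we normalize as in recent analyses~\cite{Zhong}:
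\begin{equation}
\epsilon:=2\,\frac{M_f^\ins-M_f^\mr}{M_f^\ins+M_f^\mr},\qquad
\xi:=2\,\frac{\chi_f^\ins-\chi_f^\mr}{\chi_f^\ins+\chi_f^\mr}.
\end{equation}
In GR, $\boldsymbol\lambda^\ins=\boldsymbol\lambda^\mr$ and $Q=0$. We treat the $\vartheta_j$ as fixed and arbitrary, so our bounds also hold after averaging over any population.

Fix a small probability $\delta=e^{-\ell}$. Our only assumption about the search is that it misses a signal with $\rho\ge\rdet$ with probability at most $\delta$. For a threshold $\rho_\mathrm{th}$ on the matched-filter SNR and a bank with fitting factor at least $\mathrm{FF}$, this holds with
\begin{equation}
\rdet=(\rho_\mathrm{th}+\sqrt{2\ell})/\mathrm{FF}.
\label{eq:rdet}
\end{equation}

A solvable example shows the difficulty with multiplying posteriors. Suppose that the two bands measure the masses $M(1+\epsilon/2)$ and $M(1-\epsilon/2)$ with Gaussian errors $\sigma_\ins$ and $\sigma_\mr$, and that the true values are $M=1$ and $\epsilon=0$. Integrating over $M$ with a flat prior gives a likelihood $\mathcal{L}(\epsilon)$ whose logarithm has the noise average
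\begin{equation}
\E\ln\mathcal{L}(\epsilon)=\mathrm{const}-\frac12\ln v(\epsilon)-\frac{\epsilon^2}{2v(\epsilon)},
\label{eq:toy}
\end{equation}
where $v(\epsilon)=\sigma_\mr^2(1+\epsilon/2)^2+\sigma_\ins^2(1-\epsilon/2)^2$. Put $\sigma^2=\sigma_\ins^2+\sigma_\mr^2$ and $\beta=(\sigma_\mr^2-\sigma_\ins^2)/\sigma^2$. The slope of Eq.~\eqref{eq:toy} at the GR value is $-\beta/2$, so the product of many posteriors peaks at $\epsilon\simeq-\beta\sigma^2/2$. A hierarchical model for $\epsilon$ alone has the same slope with respect to its mean. For $\sigma_\ins=0.05$ and $\sigma_\mr=0.2$ the offset is about $-0.02$, which equals the statistical error after roughly $120$ events.

To remove such biases we use the following identity. Let $\zeta=s(\nu+\ii\nu')$, where $\nu$ and $\nu'$ are independent standard normal vectors in $\mathbb{R}^p$. Let $\Pi\zeta:=\zeta\min(1,r/|\zeta|)$ be its projection onto the ball of radius $r$. Suppose that $\Phi(\zeta_1,\zeta_2)$ is continuous and polynomially bounded on $\mathbb{C}^p\times\{|\zeta_2|\le r\}$, and holomorphic in the interior. Then
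\begin{equation}
\E\,\Phi(\zeta,\Pi\zeta)=\Phi(0,0).
\label{eq:mean}
\end{equation}
Indeed, the distribution of $(\zeta,\Pi\zeta)$ is unchanged on multiplying by $e^{\ii\phi}$, so we may average over $\phi$ first. That average is $\Phi(0,0)$, by the mean-value property of $t\mapsto\Phi(t\zeta,t\Pi\zeta)$ on the unit disk.

Thus, once real noise is completed by imaginary noise of equal variance, bias comes only from fluctuations large enough to leave the domain of analyticity. In the example, take $s=1$ and replace the measured masses by $w_\ins=1+\sigma_\ins\zeta_\ins$ and $w_\mr=1+\sigma_\mr\zeta_\mr$. Writing $w_\ins+w_\mr=2+\sigma\zeta$, the conditional mean of $w_\ins-w_\mr$ is $-\beta\sigma\zeta$. The phase average of $\sigma\zeta/(2+\sigma\zeta)$ is $0$ for $\sigma|\zeta|<2$ and $1$ for $\sigma|\zeta|>2$. Hence
\begin{equation}
\E\left[2\,\frac{w_\ins-w_\mr}{w_\ins+w_\mr}\right]=-2\beta\,e^{-2/\sigma^2},
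\label{eq:toy2}
\end{equation}
which is smaller than $10^{-20}$ in magnitude for the errors above.\footnote{This linear example also has an exact classical solution~\cite{Fieller}. We use it only to display the two biases in closed form.}

For actual waveforms, the domain of analyticity has to be located from the data. We therefore choose $0<\eta\le1$, set $s=\sqrt{1+\eta^2}$, draw a standard normal $z\in\mathbb{R}^D$, and form the \emph{pilot} and \emph{main} data
\begin{equation}
d^\mathrm{p}=d+z/\eta,\qquad d^\mathrm{m}=d-\eta z.
\label{eq:split}
\end{equation}
Their noises have standard deviations $s/\eta$ and $s$. They are jointly Gaussian and uncorrelated, and hence independent.

We also need Gaussian concentration (Theorems 5.5 and 5.6 of~\cite{BLM}). If $f$ is an $L$-Lipschitz function of a standard normal vector, then
\begin{equation}
\E\,e^{f-\E f}\le e^{L^2/2},\qquad
P\big(f>\E f+L\sqrt{2\ell}\big)\le\delta.
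\label{eq:conc}
\end{equation}
Define $W:=\E\sup_e n\cdot e$, where $e$ runs over the unit vectors along all differences $g(\vartheta)-g(\vartheta')$. This number depends only on the waveform family and is at most $\sqrt D$; any upper bound can replace it. Set
\begin{equation}
r_1=\frac{2s}{\eta}\big(W+\sqrt{2\ell}\big),\qquad
r_2=s\big(\sqrt{2p}+\sqrt{2\ell}\big),
\label{eq:radii}
\end{equation}
and $R=r_1+r_2$.

Let $\vartheta_0$ be the least-squares fit to the pilot data, and let $\Delta g=g(\vartheta_0)-g(\vartheta)$, with $\vartheta$ the true value. Since $\vartheta_0$ fits at least as well as $\vartheta$, we have $|\Delta g|^2\le2(n+z/\eta)\cdot\Delta g$. The supremum defining $W$ is $1$-Lipschitz in $n$, and $\E|\zeta|\le s\sqrt{2p}$. Equation~\eqref{eq:conc} therefore gives
\begin{equation}
P(|\Delta g|>r_1)\le\delta,\qquad P(|\zeta|>r_2)\le\delta.
\label{eq:tails}
\end{equation}

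\section{Implementation}

Choose a tolerance $0<\gamma\le1/2$ and put $\kappa=2\gamma/(1-\gamma)$. Each detected event is processed in three steps, with $\|\cdot\|$ denoting the operator norm.
\begin{enumerate}
\item Split the data by Eq.~\eqref{eq:split} and find the pilot fit $\vartheta_0$. With $\Gamma_0$ the Fisher matrix there, introduce coordinates $u=\Gamma_0^{1/2}(\vartheta-\vartheta_0)$. Evaluate $V=\partial_ug$, $A=\partial_uQ$ and $C=AA^T$ at $u=0$. The columns of $V$ are orthonormal, and $C$ is the usual Fisher covariance of $(\epsilon,\xi)$.

\item Accept the event if $\Gamma_0$ and $C$ are invertible and the following hold:
\begin{enumerate}
\item $|g(\vartheta_0)|\ge\rdet+r_1$.
\item Every $\vartheta$ with $|g(\vartheta)-g(\vartheta_0)|\le r_1$ has $|u|\le2R$.
\item Both $g$ and $Q$ extend holomorphically to a neighborhood of the complex ball $|u|\le2R$, and on this ball
\begin{equation*}
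\|\partial_ug-V\|\le\gamma,\quad \|C^{-1/2}(\partial_uQ-A)\|\le\gamma.
\end{equation*}
\end{enumerate}

\item Draw a standard normal $\nu'\in\mathbb{R}^p$ and form\footnote{The data and waveforms are real vectors before this step. The imaginary unit here is unrelated to that of the Fourier transform.}
\begin{equation}
w=V^T[d^\mathrm{m}-g(\vartheta_0)]+\ii s\nu'.
\end{equation}
If $|w|\le R$, solve $Y(u):=V^T[g(u)-g(\vartheta_0)]=w$ by iterating $u\mapsto w+u-Y(u)$ from $u=0$, and set $F(w)=Q(u)$. Otherwise set $F(w)=Q(\vartheta_0)$.
\end{enumerate}
The accepted events are combined as
\begin{equation}
S=\Big(\sum_jC_j^{-1}\Big)^{-1},\qquad
\hat q=S\sum_jC_j^{-1}\re F_j(w_j).
\end{equation}
For chosen $\alpha,\alpha'\in(0,1)$, we report the ellipse
\begin{align}
\mathcal{E}&=\{q:\ |S^{-1/2}(\hat q-q)|\le s\,b\},\nonumber\\
b&=\sqrt{2\ln(1/\alpha)}+2\kappa\sqrt{\ln(2/\alpha')},
\label{eq:ellipse}
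\end{align}
or the whole plane if no event is accepted. GR is rejected if $0\notin\mathcal{E}$.

Step 3 is well defined. By (c), $\|Y'-I\|\le\gamma$ on the ball $|u|\le2R$. The iteration is therefore a contraction, and it maps this ball into itself because $R+2\gamma R\le2R$. The solution is unique in the ball. As a uniform limit of holomorphic iterates, it is holomorphic for $|w|<R$ and continuous for $|w|\le R$.

Two properties of $F$ follow. First, suppose that $|g(\vartheta)-g(\vartheta_0)|\le r_1$, and let $y=V^T[g(\vartheta)-g(\vartheta_0)]$. Condition (b) and uniqueness give
\begin{equation}
|y|\le r_1,\qquad F(y)=Q(\vartheta).
\label{eq:F1}
\end{equation}
Second, the nonlinear part $G(w):=F(w)-Aw$ has derivative $(\partial_uQ-A)Y'^{-1}+A(Y'^{-1}-I)$. Since $\|C^{-1/2}A\|=1$, each term has norm at most $\gamma/(1-\gamma)$ after multiplication by $C^{-1/2}$. Thus, for $|w|,|w'|\le R$,
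\begin{equation}
|C^{-1/2}[G(w)-G(w')]|\le\kappa\,|w-w'|.
\label{eq:F2}
\end{equation}

\section{GR signals}

Our first result bounds the probability of a false violation. Its proof applies equally to nonzero deviations, so we state it for the weighted mean $\bar q:=S\sum_jC_j^{-1}Q(\vartheta_j)$ of the true deviations of the accepted events. \emph{For every $N$ and all $\vartheta_1,\dots,\vartheta_N$,}
\begin{equation}
P(\bar q\notin\mathcal{E})\le\alpha+\alpha'+3N\delta.
\label{eq:coverage}
\end{equation}
\emph{In particular, if GR is correct, it is rejected with at most this probability.} No expansion in $1/\rho$ is involved, and the catalog may contain weak signals, degenerate signals and pure-noise triggers.

To prove this, imagine applying the three steps to all $N$ segments, detected or not. Let $\mathcal{A}$ be the set of segments that would be accepted. Both $\mathcal{A}$ and the quantities $\vartheta_{0j},V_j,A_j,C_j,F_j$ depend only on the pilot data. Conditional on all the pilot data, the vectors
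\begin{equation}
\zeta_j:=V_j^T(n_j-\eta z_j)+\ii s\nu_j'=s(\nu_j+\ii\nu_j'),\quad j\in\mathcal{A},
\end{equation}
are independent, with $\nu_j$ and $\nu'_j$ independent and standard normal. Moreover, $w_j=y_j+\zeta_j$, where $y_j=V_j^T[g(\vartheta_j)-g(\vartheta_{0j})]$.

We set aside three kinds of failure in segment $j$:
\begin{enumerate}
\item[(i)] the pilot fit is farther than $r_1$ from the true signal;
\item[(ii)] $\rho_j\ge\rdet$, but the search misses the signal;
\item[(iii)] $j\in\mathcal{A}$ and $|\zeta_j|>r_2$.
\end{enumerate}
By Eq.~\eqref{eq:tails} and our assumption about the search, the probability that any of them occurs in any segment is at most $3N\delta$. If none occurs, condition (a) implies that every $j\in\mathcal{A}$ has $\rho_j\ge\rdet$ and is detected. The real analysis then uses exactly the set $\mathcal{A}$, so we never need to condition on detection.

Now fix pilot data for which (i) does not occur. With $\Pi$ the projection onto the ball of radius $r_2$, define
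\begin{align}
x_j&=C_j^{-1/2}A_j\zeta_j/s,\nonumber\\
\omega_j&=C_j^{-1/2}[G_j(y_j+\Pi\zeta_j)-G_j(y_j)]/s.
\end{align}
These are defined for all $\zeta_j$, since $|y_j+\Pi\zeta_j|\le R$. Unless (iii) occurs, Eq.~\eqref{eq:F1} gives
\begin{equation}
C_j^{-1/2}[F_j(w_j)-Q(\vartheta_j)]/s=x_j+\omega_j.
\label{eq:decomp}
\end{equation}
It follows that $S^{-1/2}(\hat q-\bar q)/s=X+\Omega$, where
\begin{equation}
X=\sum_jP_j\re x_j,\qquad \Omega=\sum_jP_j\re\omega_j,
\end{equation}
and the matrices $P_j=S^{1/2}C_j^{-1/2}$ satisfy $\sum_jP_jP_j^T=I$. We bound $X$ and $\Omega$ conditional on the pilot data alone.

The rows of $C_j^{-1/2}A_j$ are orthonormal, so $X$ is exactly standard normal in $\mathbb{R}^2$. Thus $|X|$ exceeds $\sqrt{2\ln(1/\alpha)}$ with probability $\alpha$.

By Eq.~\eqref{eq:mean}, each $\omega_j$ has mean exactly zero. This is what prevents the nonlinear terms from accumulating. By Eq.~\eqref{eq:F2}, and because $\Pi$ does not increase distances, $\omega_j$ is a $\kappa$-Lipschitz function of $(\nu_j,\nu'_j)$. Independence and Eq.~\eqref{eq:conc} give, for all $a\in\mathbb{R}^2$,
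\begin{equation}
\E\,e^{a\cdot\Omega}\le\prod_je^{\kappa^2|P_j^Ta|^2/2}=e^{\kappa^2|a|^2/2}.
\end{equation}
Averaging over a centered Gaussian $a$ with covariance $I/(2\kappa^2)$ yields $\E\exp[|\Omega|^2/(4\kappa^2)]\le2$. By Markov's inequality, $|\Omega|$ exceeds $2\kappa\sqrt{\ln(2/\alpha')}$ with probability at most $\alpha'$. Adding $\alpha$, $\alpha'$ and $3N\delta$ proves Eq.~\eqref{eq:coverage}.

In Ref.~\cite{Ghosh16} the cutoff frequency is chosen from the data, and the false-alarm bound allows this too. One fits the GR family to the pilot data, sets $\vartheta_0=(\boldsymbol\lambda_0,\boldsymbol\lambda_0)$, chooses the cutoff from this fit, and imposes (b) only on GR parameters. A GR signal has $Q=0$ for every cutoff, so the proof is unchanged.

Hierarchical analyses also look for deviations that scatter about zero~\cite{Isi,Zhong}, and we can test for these as well. Choose real symmetric $2\times2$ matrices $B_j$ from the pilot data, put $Z_j=C_j^{-1/2}F_j(w_j)/s$, and form
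\begin{equation}
U=\sum_j\big[\re(Z_j^TB_jZ_j)+\im x_j^T\,B_j\im x_j-\tr B_j\big].
\end{equation}
This is computable because $\im x_j=C_j^{-1/2}A_j\nu'_j$ is known. In GR, and in the absence of failures, Eq.~\eqref{eq:decomp} gives $U=U_0+\sum_je_j$, where
\begin{align}
U_0&=\sum_j\big[\re x_j^T\,B_j\re x_j-\tr B_j\big],\nonumber\\
e_j&=\re\big(2x_j^TB_j\omega_j+\omega_j^TB_j\omega_j\big).
\end{align}
Given the pilot data, $U_0$ is a Gaussian quadratic form with a known upper $\alpha$-quantile $\tau_\alpha$. For $B_j=C_j^{-1/2}\Lambda C_j^{-1/2}$ it is proportional to the score statistic of a Gaussian hierarchical model with population covariance proportional to $\Lambda$.

The $e_j$ are independent and have mean zero by Eq.~\eqref{eq:mean}. They obey $|e_j|\le(2\kappa+\kappa^2)\|B_j\|\,|\zeta_j/s|^2$, and $\E|\zeta_j/s|^4=4p(p+1)$. By Chebyshev's inequality, rejecting GR when
\begin{equation}
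U>\tau_\alpha+2(2\kappa+\kappa^2)\Big[\frac{p(p+1)}{\alpha'}\sum_j\|B_j\|^2\Big]^{1/2}
\end{equation}
also has false-alarm probability at most $\alpha+\alpha'+3N\delta$.

\section{Modified GR signals}

We now show that the test is sensitive as well as valid. Suppose that all signals share a deviation $q$. Then $\bar q=q$, and Eq.~\eqref{eq:coverage} makes $\mathcal{E}$ a confidence region for $q$. Its size depends on which events are accepted.

We parametrize amplitudes by their logarithms, so that rescaling $g$ translates $\vartheta$ and leaves $Q$ unchanged. Let $\mathcal{K}$ be a compact set of parameters with $|g|=1$ that is nondegenerate in the following sense:\footnote{If $g$ varies between segments, for instance through the noise spectrum, we require the constants below to be uniform in $j$.}
\begin{enumerate}
\item The functions $g$ and $Q$ are real-analytic near $\mathcal{K}$, and on $\mathcal{K}$ their Jacobians have ranks $p$ and $2$.
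\item For each $t>0$ there is a $t'>0$ such that $\vartheta\in\mathcal{K}$ and $|g(\vartheta')-g(\vartheta)|\le t'$ imply $|\vartheta'-\vartheta|\le t$.
\end{enumerate}
We call a signal \emph{golden} if it is a positive multiple of $g(\vartheta)$ with $\vartheta\in\mathcal{K}$. Let $C_j^\star=\partial Q\,\Gamma^{-1}\partial Q^T$ be the Fisher covariance of $(\epsilon,\xi)$ at the true parameters of event $j$.

Our second result is the following. \emph{There is a constant $k$, depending only on the waveform family and $\mathcal{K}$, such that in the absence of failures (i) and (ii) every golden signal with}
\begin{equation}
\rho\ge\rho_\star:=\rdet+2r_1+kR/\gamma
\label{eq:rhostar}
\end{equation}
\emph{is accepted. In that case, as an inequality of quadratic forms,}
\begin{equation}
S\le(1+\kappa)^2S^\star,\qquad S^\star:=\Big(\sum_j(C_j^\star)^{-1}\Big)^{-1},
\label{eq:efficiency}
\end{equation}
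\emph{where the sum runs over these golden signals.} The matrix $S^\star$ is the Cram\'er--Rao bound for estimating $q$ from these events when their other parameters are unknown.

For the proof, compactness provides $t>0$ and $0<c\le c'$ with the following properties. In the complex $3t$-neighborhood of $\mathcal{K}$, the functions $g$ and $Q$ are holomorphic, with first and second derivatives bounded by $c'$. At real points of this neighborhood, the smallest singular values of their Jacobians are at least $c$. We may take $t\le c/(2c')$. For a signal of SNR $\rho$, the bounds on $g$ are multiplied by $\rho$. Set
\begin{equation}
k=\max\big\{2/t',\ 2/(ct),\ 2c'^2/c^3\big\}.
\end{equation}
Condition (a) holds because $|g(\vartheta_0)|\ge\rho-r_1$.

For (b), note that $g(\vartheta_0)$ and each $g(\vartheta)$ in question lie within $2r_1\le t'\rho$ of the true signal. Hence $\vartheta_0$ and $\vartheta$ lie within $t$ of the true parameters. In particular, $\Gamma_0$ and $C$ are invertible, and $|\vartheta-\vartheta_0|$ is bounded by both $2t$ and $|u|/(c\rho)$. Taylor's theorem gives
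\begin{equation}
|g(\vartheta)-g(\vartheta_0)-Vu|\le\tfrac12c'\rho\,|\vartheta-\vartheta_0|^2\le\tfrac12|u|.
\end{equation}
Since $|Vu|=|u|$, we obtain $|u|\le2r_1\le2R$.

For (c), the complex ball $|u|\le2R$ lies within $2R/(c\rho)\le t$ of $\vartheta_0$, so the derivative bounds apply on it. Using $\|\Gamma_0^{-1/2}\|\le1/(c\rho)$ and $\|C^{-1/2}\|\le c'\rho/c$, we find
\begin{align}
\|\partial_ug-V\|&\le2Rc'/(c^2\rho),\nonumber\\
\|C^{-1/2}(\partial_uQ-A)\|&\le2Rc'^2/(c^3\rho).
\end{align}
Both are at most $\gamma$, so the event is accepted.

Finally, we evaluate $C^\star$ in the coordinates $u$. The true parameters have $|u|\le2R$ by (b). Condition (c) then gives $\Gamma\le(1+\gamma)^2I$ and $|\partial_uQ^Ta|\ge(1-\gamma)|C^{1/2}a|$ for all $a\in\mathbb{R}^2$. Since $(1+\gamma)/(1-\gamma)=1+\kappa$, this yields $C\le(1+\kappa)^2C^\star$. Any further accepted events only decrease $S$, which proves Eq.~\eqref{eq:efficiency}.

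The triangle inequality now gives the power of the test. A deviation with $|(S^\star)^{-1/2}q|>2(1+\kappa)sb$ leads to the rejection of GR with probability at least $1-\alpha-\alpha'-3N\delta$.

To find the dependence on catalog size, choose $\delta=\alpha''/(3N)$, so that the total error probability is at most $\alpha+\alpha'+\alpha''$. Equations~\eqref{eq:rdet}, \eqref{eq:radii} and \eqref{eq:rhostar} give $\rho_\star\le k'\sqrt{\ln(3N/\alpha'')}/(\eta\gamma)$, with $k'$ independent of $N$, $\eta$, $\gamma$ and $\alpha''$. All golden signals of SNR at least $\rho$ are therefore used as long as
\begin{equation}
N\le\tfrac13\alpha''\exp\big[(\eta\gamma\rho/k')^2\big].
\label{eq:exp}
\end{equation}
If $\ln N/\rho^2\to0$ as $\rho\to\infty$, we can let $\eta$, $\gamma$, $\alpha'$ and $\alpha''$ tend to zero slowly enough that Eq.~\eqref{eq:exp} holds and $\kappa\sqrt{\ln(2/\alpha')}\to0$. The region $\mathcal{E}$ is then no larger than the Gaussian Cram\'er--Rao ellipse of confidence $1-\alpha$, up to a factor tending to one. Thus the limits $\Nev\ll\rho^2$ and $\Nev\ll\rho^6$ are replaced by $\ln N\ll\rho^2$.

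For a fixed detector we can let $N$ grow without bound. Sources uniform in volume have an SNR distribution with tail proportional to $\rho^{-3}$~\cite{Schutz}. Suppose accordingly that each segment independently contains a golden signal louder than $\rho$ with probability at least $c_0\rho^{-3}$, for all large $\rho$. Since $N\rho_\star^{-3}\to\infty$, at least $c_0N\rho_\star^{-3}/2$ of them exceed $\rho_\star$, with probability tending to one. In the absence of failures, each has $\|C_j\|\le c'^2/(c\rho_\star)^2$. Hence $\|S\|\le2c'^2\rho_\star/(c^2c_0N)$ and
\begin{equation}
\operatorname{diam}\mathcal{E}=O\big(N^{-1/2}(\ln N)^{1/4}\big).
\label{eq:rate}
\end{equation}

An order-of-magnitude estimate indicates that an SNR cut cannot achieve this for the usual combination. Suppose that each event biases the slope of the log likelihood by $\sim\rho^{-2m}$. Here $m=0$ for a fixed prior, as in Eq.~\eqref{eq:toy}, and $m=1$ after a leading-order correction~\cite{Huang}. Events above a cut $\rho_c$ contribute a total bias $\sim N\rho_c^{-3-2m}$ and a scatter $\sim(N/\rho_c)^{1/2}$. Keeping the bias below the scatter requires $\rho_c\gtrsim N^{1/(5+4m)}$. The constraint then shrinks only as $N^{-2/5}$ for $m=0$ and as $N^{-4/9}$ for $m=1$.

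\section{Conclusions}

We have given an IMR consistency test whose error probability, Eq.~\eqref{eq:coverage}, is bounded for any set of sources and any selection of weak signals. For loud golden binaries this guarantee costs asymptotically nothing in sensitivity, over the range in Eq.~\eqref{eq:exp}. The steady narrowing of the constraints seen in the simulations of Ref.~\cite{Ghosh16} can therefore be continued indefinitely without a population model, at the rate in Eq.~\eqref{eq:rate}. The proofs do not use the two-band form of $g$. They apply equally to other analytic waveform families with two deviation parameters, such as parametrized ringdown models.

The results are analytical, and we have not applied the test to simulated or real data. We do not improve the numerical bounds from current catalogs. For $N=10^8$, $\delta=10^{-12}$, $\eta=1$ and $p\ge8$, Eq.~\eqref{eq:radii} gives $R>37$. Condition (c) should then require SNRs in the hundreds, or much more when parameters are nearly degenerate, so we do not expect any event observed so far to pass it. Part of this cost comes from worst-case bounds, and Eq.~\eqref{eq:toy2} suggests that the cancellation of bias sets in much earlier. We do not know whether the exponent in Eq.~\eqref{eq:exp} is optimal.

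We have also assumed Gaussian noise with a known spectrum, non-overlapping signals, and an exact waveform model that can be continued to complex parameters. Waveform errors accumulate across a catalog as well~\cite{Moore}, and our construction does not remove them. Under the stated assumptions, however, neither the priors nor the population nor the selection of weak events can raise the probability of a false violation of GR above its stated value.

\end{document}
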